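\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=\normalfont{(\roman*)}}
\usepackage[hidelinks]{hyperref}

\newcommand*{\mc}[1]{\mathcal{#1}}
\newcommand*{\mf}[1]{\mathfrak{#1}}
\newcommand*{\CC}{\mathbb{C}}
\newcommand*{\QQ}{\mathbb{Q}}
\newcommand*{\RR}{\mathbb{R}}
\newcommand*{\PP}{\mathbb{P}}
\newcommand*{\la}{\lambda}
\newcommand*{\ka}{\kappa}
\newcommand*{\git}{/\!\!/}
\newcommand*{\sst}{\mathrm{ss}}
\newcommand*{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
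\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{The Exact Parameter Range for Moduli of Decorated Principal Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beck constructed projective moduli spaces of principal bundles on a curve with a local decoration, assuming a bound $a\delta<1$ on the stability parameter. For every connected reductive group, representation and topological type, we determine all parameters for which such a space exists on every curve. It exists if the dominant part of a certain weight polytope lies in the Weyl alcove and misses its far wall. It also exists if the parameter can be joined to one of this kind without meeting a stability wall transversally. For every other parameter, it exists on no curve whose genus exceeds an explicit bound.
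\end{abstract}

\maketitle

\section*{Introduction}
\subsection*{Motivation}
Let $(X,x_0)$ be a pointed smooth projective curve over $\CC$, let $G$ be a connected reductive group and let $\sigma:G\to\GL(V)$ be a representation. A \emph{decorated principal bundle} is a $G$-bundle $P$ together with a point of the associated projective space $\PP(P_\sigma)_{|x_0}$. Parabolic structures and level structures are special cases. Beck \cite{Beck} defined $(\delta,\chi)$-stability for these objects by means of an embedding $G\subset\SL(W)$. His main theorem gives a projective moduli space if $\sigma$ comes from a summand of $(W^{\otimes a})^{\oplus b}\otimes(\det W)^{-c}$ and $a\delta<1$.

We find the exact range of validity of this theorem. To a stability parameter $\tau$ we attach a number $h(\tau)$, its \emph{height}, which measures a slice of the weight polytope of $V$ against the Weyl alcove. One always has $h(\tau)\le a\delta$. Our main result, Theorem \ref{thm:main}, says the following.
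\begin{itemize}
\item If $h(\tau)<1$, the projective moduli space exists on every curve. The representation is arbitrary.
\item If $h(\tau)\ge1$, it exists on every curve if and only if a segment joins $\tau$ to a parameter of height less than one without meeting a wall transversally. The walls are explicit polyhedral cones. If there is no such segment, it exists on no curve of genus at least $8(h(\tau)+3)\dim G$.
\end{itemize}
If $G$ has no simple factor of type $A$ or $C$, the criterion is simply $h(\tau)<1$. For $G=E_8$ and $V=W=\mf e_8$, the exact range is $\delta<30$. For $G=\SL(n)$ and $V=W=\CC^n$, it is $\delta<n/(n-1)$. In both cases \cite{Beck} covers $\delta<1$. When the criterion fails, we make no assertion about curves whose genus is below the bound.

For parabolic bundles, existence under the alcove condition is known from the work of Teleman and Woodward \cite{TW} and of Balaji and Seshadri \cite{BS}; see also \cite{HS,Hei}. The special role of the far wall is pointed out in \cite[\S9]{Tel}. Halpern-Leistner and Fernandez Herrero \cite{HLH} construct good moduli spaces for the related problem of gauged maps, where marked points may make a small contribution to the stability condition.

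Our construction uses a projective variety of framed bundles. It is modelled on Jeffrey's extended moduli space \cite{Jef}, and related spaces for vector bundles appear in \cite{HJS,BBH}. The lowest weight vectors in its coordinate ring form a truncated algebra of conformal blocks. For finite generation of the full algebra in classical types, which we do not need, see \cite{MY,ZZ}. The converse combines variation of GIT \cite{DH,Tha} with Hecke curves, which go back to \cite{NR}.

\subsection*{Outline}
Section \ref{sec:prelim} introduces the height and collects known facts. In Section \ref{sec:framed} we assemble the moduli spaces of parabolic bundles into a projective $G$-variety $\bar F$. In Section \ref{sec:decorated} we show that for $h(\tau)<1$ the moduli space is $(\bar F\times\PP(V))\git G$. We then prove that an ample line bundle on any projective moduli space gives a parameter of height less than one, and deduce the converse. Section \ref{sec:examples} evaluates the criterion in examples.

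\subsection*{Notation and Conventions}
The genus of $X$ is $g$, and $\PP(V)=\Proj\Sym V$. We fix a maximal torus $T\subset G$, with roots $\Phi$ and Weyl group $\mc W$, and a system of positive roots. The radical of $G$ is $R$, so $\RR\Phi$ is the annihilator of $X_*(R)$. For $\la\in X_*(T)_\RR$, the parabolic subgroup $Q(\la)$ has the roots with $\pair\alpha\la\ge0$, and $L(\la)$ is its Levi subgroup. This sign is opposite to that of \cite{Beck}. Parabolic and Levi subgroups contain $T$. For a Levi subgroup $L$, let $\mf a_L\subset X_*(T)_\RR$ be the fixed space of its Weyl group $\mc W_L$. All $G$-bundles on $X$ have a fixed topological type $d\in\pi_1(G)$. A \emph{frame} of $P$ is a point of $P_{|x_0}$.

\section{Preliminaries}\label{sec:prelim}
\subsection{Weight Polytopes}
Let $\mf g_i$ be the simple ideals of the Lie algebra $\mf g$ of $G$, and let $\ka_i$ be their Killing forms, viewed as forms on $X_*(T)_\RR$. A \emph{level} is a form $b=\sum k_i\ka_i$ with $k_i\in\QQ_{>0}$. We write $b(\nu):=b(\nu,\cdot)\in\RR\Phi$. The level defines a $\mc W$-invariant norm on $\RR\Phi$ by
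\[
\|v\|_b:=\max_{\alpha\in\Phi}\frac{2\pair v{\alpha^\vee}}{b(\alpha^\vee,\alpha^\vee)}\,,\qquad\text{so that}\qquad \|b(\nu)\|_b=\max_{\alpha\in\Phi}\pair\alpha\nu\,.
\]
Let $\Omega$ be the set of weights of $V$. The \emph{support} of a point of $\PP(V)$ is the set of weights on whose weight spaces the corresponding linear form is non-zero. Every non-empty subset of $\Omega$ is a support.

\begin{definition}
A \emph{parameter} is a triple $\tau=(b,\delta,\chi)$ consisting of a level, a number $\delta\in\QQ_{>0}$ and a rational character of $G$. For $S\subset\Omega$ we set
\[
K_\tau(S):=\delta\conv(S)+\chi\,,\qquad \Pi_\tau(S):=K_\tau(S)\cap\RR\Phi\,.
\]
The \emph{height} of $\tau$ is $h(\tau):=\max\{\|v\|_b\mid v\in\Pi_\tau(\Omega)\}$. It is zero if $\Pi_\tau(\Omega)$ or $\Phi$ is empty.
\end{definition}

Let $H_\tau$ be the linearized $\QQ$-line bundle $\mc O(\delta)\otimes\chi$ on $\PP(V)$, and let $Z^\tau\subset\PP(V)$ be its semistable locus for the action of $R$. This is a $G$-invariant open set. A point with support $S$ lies in it if and only if $\Pi_\tau(S)\ne\varnothing$.

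\begin{remark}\label{rem:vertex}
Let $v$ be a vertex of $\Pi_\tau(S)$. Choose $S_v\subset S$ such that $K_\tau(S_v)$ is the face of $K_\tau(S)$ having $v$ in its relative interior. The affine span of this face meets $\RR\Phi$ only in $v$, because otherwise $v$ would be interior to a segment in $\Pi_\tau(S)$. Hence $\Pi_\tau(S_v)=\{v\}$. Dually, every rational cocharacter is congruent modulo $X_*(R)_\QQ$ to one which is constant on $S_v$.
\end{remark}

\begin{lemma}\label{lem:convex}
\begin{enumerate}
\item A $\mc W_L$-invariant polytope in $X^*(T)_\RR$ and a $\mc W_L$-fixed point outside it are strictly separated by an element of $\mf a_L$.
\item Let $f_0,f_1$ be functions on a finite union of rational polyhedral cones, linear and rational on each cone, and set $f_t:=(1-t)f_0+tf_1$. Suppose that $f_0\ge0$ and that $f_1$ takes a negative value. Then there are a rational $t\in[0,1)$ and a rational point $\la$ with $f_t\ge0$ and $f_t(\la)=0>f_1(\la)$.
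\end{enumerate}
\end{lemma}
\begin{proof}
For (i), average a separating linear form over $\mc W_L$. For (ii), choose finitely many rational generators of the cones, and take the largest $t$ for which $f_t$ is non-negative on all of them.
\end{proof}

\subsection{Reductions and Line Bundles}\label{subsec:facts}
The stack $\mc B$ of $G$-bundles of type $d$ is smooth and irreducible. By the Harder--Narasimhan stratification, it has an open substack of finite type whose complement has codimension at least two. Let $J$ be the projective moduli space of $G/[G,G]$-bundles of the induced type. We set $\mc D_i:=\det R\Gamma(X,P\times^G\mf g_i)^{-1}$ and $\mc D_b:=\bigotimes\mc D_i^{k_i}$.

The \emph{degree} of a bundle for a Levi subgroup $L$, or for a parabolic subgroup with Levi subgroup $L$, is the element $\nu\in\mf a_L$ such that the line bundle associated with any character $\psi$ has degree $\pair\psi\nu$. The degrees which occur in type $d$ are the $\mc W_L$-averages of the cocharacters representing $d$. They form a discrete set and all have the same central component.

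For a projective $G$-variety $Z$, let $\mc M(Z)$ be the stack of pairs $(P,s)$ with $s\in P_{|x_0}\times^GZ$. A linearized $\QQ$-line bundle $H$ on $Z$ defines one on $\mc M(Z)$. A \emph{weighted reduction} $(\la,\beta)$ of $P$ consists of $\la\in X_*(T)_\QQ$ and a reduction $\beta$ to $Q(\la)$. We identify weighted reductions which are conjugate under $\mc W$.

For integral $\la$, the Rees construction gives a morphism $[\mathbb A^1/\CC^*]\to\mc M(Z)$ with $1\mapsto(P,s)$. Every such morphism arises in this way, by \cite[\S1]{Hei} and the properness of $Z$. The image of $0$ is the \emph{limit} along $(\la,\beta)$. If $\beta$ has degree $\nu$, then by Riemann--Roch $\la$ acts on the fiber of $\mc D_b\otimes H$ at the limit with the \emph{weight}
\begin{equation}\label{eq:weight}
w(\la,\beta)=\mu^H(\la,s)-b(\nu,\la)\,.
\end{equation}
Here $s$ is viewed in $Z$ through a frame belonging to $\beta$, and $\mu^H(\la,s)$ is the weight of $\la$ on the fiber of $H$ at $\lim_{z\to0}\la(z)s$. Pullbacks from $J$ have weight zero. We call $(P,s)$ \emph{semistable} if all weights \eqref{eq:weight} are non-negative.

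We use the following facts. The first is seen by pulling back to $\mathbb A^1$.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:section} Suppose that a global section of a positive power of $\mc D_b\otimes H$, possibly twisted by a pullback from $J$, is non-zero at $(P,s)$. Then $(P,s)$ is semistable, and the section is non-zero at the limit along every reduction of weight zero.
\item\label{F:moduli} On a curve of genus at least two, semistable $G$-bundles exist in every type, and their stack has a projective good moduli space. A bundle is semistable if and only if its adjoint bundle is. The map from this moduli space to the product of $J$ and the moduli spaces of semistable vector bundles of degree zero and rank $\dim\mf g_i$ is finite \cite{Ram,Sch}. For vector bundles with trivial determinant, a power of $\det R\Gamma^{-1}$ descends to an ample bundle, and every semistable bundle lies in the non-vanishing locus of a section of some power defined on the whole stack \cite{Fal}.
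\item\label{F:pic} The rational Picard group of $\mc B$ is spanned by the $\mc D_i$, the line bundles defined by characters of $G$ at $x_0$, and the pullbacks from $J$ \cite[\S\S3, 5]{BH}.
\end{enumerate}
For the formal properties of good moduli spaces we refer to \cite{Alp}.

\section{Moduli of Framed Principal Bundles}\label{sec:framed}
In this section $b$ is a level with integral $k_i$, and $\|\cdot\|=\|\cdot\|_b$. Let $\mc D$ be the tensor product of $\mc D_b$ with the pullback of an ample line bundle on $J$.

\subsection{Parabolic Bundles}
Let $\xi\in\QQ\Phi$ be dominant. Choose an integer $r\ge2$ and $\eta\in X_*(T)\cap\QQ\Phi^\vee$ with $b(\eta)=r\xi$, and set $Q_\xi:=Q(-\eta)$. The rational character $\xi$ defines an ample $\QQ$-line bundle $H_\xi$ on $G/Q_\xi$. If $n\xi$ is integral, then $H^0(H_\xi^n)$ is the irreducible module $V_{n\xi}$ of highest weight $n\xi$. We write $\mc P_\xi:=\mc M(G/Q_\xi)$ and $\mc L_\xi:=\mc D\otimes H_\xi$.

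The next result is well known for simply connected groups \cite{Tel,TW,BS}. We recall the argument in order to cover all reductive groups.

\begin{proposition}\label{prop:parabolic}
Suppose $\|\xi\|<1$.
\begin{enumerate}
\item The semistable locus $\mc P_\xi^\sst$ is open and of finite type. It has a projective good moduli space, and a power of $\mc L_\xi$ descends to an ample bundle on it. For every semistable point, some power of $\mc L_\xi$ has a section over all of $\mc P_\xi$ which is non-zero there.
\item Suppose that the Harder--Narasimhan reduction of $P$ has dominant degree $\nu$ with $b(\nu)=\xi$, and let $e$ be a frame belonging to it. Then $(P,eQ_\xi)$ is semistable.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Choose a rational function $z$ with a simple zero at $x_0$ such that the cyclic cover $\pi:\tilde X\to X$ given by $u^r=z$ has genus at least two. Let $\Gamma$ be its Galois group and $\tilde x_0$ the point over $x_0$. The formal trivializations $e$ of $P$ at $x_0$ which are compatible with the parabolic structure form a torsor under $\mc I:=\{q\in G(\CC[[z]])\mid q(0)\in Q_\xi\}$. We have $|\pair\alpha\eta|<r$ for all roots, so $\eta(u)^{-1}\mc I\eta(u)\subset G(\CC[[u]])$. Declaring $e\,\eta(u)$ to be regular therefore defines a $\Gamma$-equivariant modification $\tilde P$ of $\pi^*P$ at $\tilde x_0$.

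The resulting morphism from $\mc P_\xi$ to the stack of equivariant bundles is finite. Indeed, near a ramification point an equivariant bundle has formal trivializations in which the inertia group acts by constants, also \'etale locally in families \cite[\S2.3]{TW}. Consider the open and closed substack where the local type is $\eta(e^{2\pi i/r})$ at $\tilde x_0$ and trivial elsewhere. On it, the fiber over $\tilde x_0$ is reduced to the centralizer of this element, whose identity component is $L(\eta)$. Decomposition in the big cell shows that $\eta(u)^{-1}\mc I\eta(u)$ is the group of equivariant changes of trivialization whose value at $u=0$ lies in $L(\eta)$. Thus $\mc P_\xi$ is a component of the finite \'etale cover which parametrizes further reductions of this fiber to $L(\eta)$.

Next we compare line bundles. The sheaf $\pi_*\mc O_{\tilde X}$ is a sum of $r$ line bundles and $\det\mf g_i$ is trivial. So the bundle $\tilde{\mc D}_i$ of the curve $\tilde X$, evaluated on $\pi^*P$, is $\mc D_i^r$. The modification multiplies the lattice in the root space of $\alpha$ by $u^{\pair\alpha\eta}$. This changes $\tilde{\mc D}_i$ by the character $\sum\pair\alpha\eta\alpha=\ka_i(\eta,\cdot)$ of $\mc I$, where the sum runs over the roots of $\mf g_i$. Hence $\tilde{\mc D}_b$ pulls back to $(\mc D_b\otimes H_\xi)^r$.

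Reductions are determined at the generic point. So reductions of $P$ correspond to invariant reductions of $\tilde P$, and weights are multiplied by $r$. The Harder--Narasimhan reduction of $\tilde P$ is invariant. Therefore a point of $\mc P_\xi$ is semistable if and only if $\tilde P$ is semistable.

Let $\tilde M$ be the moduli space of semistable bundles on $\tilde X$ of the relevant type. Write their stack as $[U/\GL(p)]$, where $U$ parametrizes bundles together with a basis of $H^0((\tilde P\times^GW)(k\tilde x_0))$, for a faithful representation $W$ and $k\gg0$. Then $U$ is affine over $\tilde M$ and carries a commuting action of $\Gamma$. The stack of semistable equivariant bundles is the finite disjoint union of the stacks $[U^{\Gamma_\phi}/Z(\phi)]$. Here $\phi:\Gamma\to\GL(p)$ runs through the conjugacy classes of homomorphisms, $\Gamma_\phi$ is its graph and $Z(\phi)$ its centralizer.

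Luna's theorem \cite{Luna} says that $Y^{G_1}\git N_{G_2}(G_1)\to Y\git G_2$ is finite, for reductive groups $G_1\subset G_2$ and an affine $G_2$-variety $Y$. Applied to $\Gamma_\phi\subset\Gamma\times\GL(p)$, it shows that $U^{\Gamma_\phi}\git Z(\phi)$ is finite over $\tilde M$. So $\mc P_\xi^\sst$ has a good moduli space which is finite over $\tilde M$. By \ref{F:moduli}, this space is also finite over the product of $J$ and the moduli spaces of vector bundles on $\tilde X$. The assertions on ampleness and on sections follow from \ref{F:moduli} by pullback.

(ii) The bundle $\tilde P$ has a reduction to $Q(\nu)$ whose Levi bundle is the pullback of a semistable bundle, twisted by the central cocharacter $\eta$ of $L(\nu)$. Its degree $r\nu-\eta$ is central in $G$. So the adjoint bundle of $\tilde P$ is an iterated extension of semistable bundles of degree zero.
\end{proof}

\subsection{The Algebra of Sections}
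Let $\mc F\to\mc B$ be the $G$-torsor of framed bundles, so that $\mc M(Z)=[(\mc F\times Z)/G]$. Set $A_n:=H^0(\mc F,\mc D^n)$. Sections can be computed on an open substack of finite type whose complement has codimension at least two. In particular, $A_n$ is a rational $G$-module.

Let $A_{n,\psi}$ be the isotypic component of type $V_\psi^\vee$, and let $B_{n,\psi}$ be its space of lowest weight vectors. Since $R$ acts trivially, these vanish unless $\psi\in\QQ\Phi$. For $n>0$, pullback along $(P,e)\mapsto(P,eQ_\xi)$ gives
\[
H^0(\mc P_\xi,\mc L_\xi^n)=(A_n\otimes V_\psi)^G\cong B_{n,\psi}\,,\qquad \xi=\psi/n\,.
\]
Fix a rational number $0<c<1$ and define
\[
A^c:=\CC\oplus\bigoplus_{n>0,\ \|\psi\|\le cn}A_{n,\psi}\,.
\]
This is a subalgebra, because the weights of $V_\psi\otimes V_{\psi'}$ have norm at most $\|\psi\|+\|\psi'\|$.

\begin{proposition}
The algebra $A^c$ is finitely generated.
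\end{proposition}
\begin{proof}
It suffices to treat the subalgebra of lowest weight vectors. Let $\Sigma$ be the polytope of dominant $\xi\in\RR\Phi$ with $\|\xi\|\le c$. For dominant $\la$, the weight \eqref{eq:weight} on $\mc P_\xi$ is $\pair{\gamma\xi}\la-b(\nu,\la)$, where $\gamma\in\mc W$ is the relative position of the parabolic structure and $\beta$. This is linear in $\la$ and zero for central $\la$. So semistability can be tested with the fundamental coweights, and for these $b(\nu,\la)$ lies in a discrete subset of $\QQ$.

Only finitely many of the resulting hyperplanes meet $\Sigma$. Hence $\Sigma$ has a rational triangulation such that $\mc P_\xi$ and $\mc P_\xi^\sst$ are constant on each open simplex $\Delta$. Denote them by $\mc P_\Delta$ and $\mc P_\Delta^\sst$. Let $B_\Delta$ be the sum of the $B_{n,\psi}$ with $\psi/n\in\Delta$. If $\mc P^\sst_\Delta$ is empty, then $B_\Delta=0$ by \ref{F:section}.

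Otherwise, let $\xi_j$ be the vertices of $\Delta$. By continuity, the projections $\mc P_\Delta\to\mc P_{\xi_j}$ preserve semistability. Proposition \ref{prop:parabolic} gives finite-dimensional spaces $E_j\subset B_{n_j,n_j\xi_j}$ without base points on $\mc P_\Delta^\sst$. They define a morphism $q:\mc P^\sst_\Delta\to\prod\PP(E_j)$. It factors through the projective good moduli space, so $q_*$ preserves coherence. Thus, for every line bundle $\mc K$ on $\mc P^\sst_\Delta$, the module
\[
\bigoplus_{a_j\ge0}H^0\Bigl(\mc P_\Delta^\sst,\ \mc K\otimes\bigotimes\nolimits_j\mc L_{\xi_j}^{n_ja_j}\Bigr)
\]
is finite over $\Sym(\bigoplus E_j)$.

The lattice points $(n,\psi)$ of the cone over $\bar\Delta$ form finitely many disjoint translates of the monoid generated by the $(n_j,n_j\xi_j)$. So restriction embeds $B_\Delta$ as a submodule of a finite sum of the modules above, and $B_\Delta$ is finite over $\Sym(\bigoplus E_j)$. There are finitely many $\Delta$, and the claim follows.
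\end{proof}

\subsection{The Parameter Space}
Set $\bar F:=\Proj A^c$, with its ample linearized $\QQ$-line bundle $\mc O(1)$. Let $F^\circ\subset\bar F$ and $\mc F^\circ\subset\mc F$ be the open sets where some element of some $A_{n,\psi}$ with $\|\psi\|<cn$ is non-zero.

\begin{proposition}\label{prop:framed}
The natural morphism $\mc F^\circ\to F^\circ$ is a $G$-equivariant isomorphism, and it identifies $\mc D$ with $\mc O(1)$.
\end{proposition}
\begin{proof}
The translates of $B_{n,\psi}$ span $A_{n,\psi}$. It is therefore enough to show the following: for $f\in B_{n,\psi}$ with $\|\psi\|<cn$, the locus $\mc F_f=\{f\ne0\}$ is an affine scheme with coordinate ring $A^c_{(f)}$.

Put $\xi=\psi/n$. By \ref{F:section} and Proposition \ref{prop:parabolic}, the non-vanishing locus of $f$ in $\mc P_\xi$ is the preimage of an affine open subset of the good moduli space. Hence it is cohomologically affine and of finite type. The same holds for the $Q_\xi$-torsor $\mc F_f$ over it. In particular, the closed points of $\mc F_f$ have reductive automorphism groups.

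An automorphism of a framed bundle acts on every associated vector bundle with constant characteristic polynomial, so it is unipotent. Thus the automorphism groups of the closed points are trivial. By semicontinuity all automorphism groups are finite and unipotent, hence trivial. So $\mc F_f$ is an algebraic space, and it is affine by Serre's criterion.

Every function on $\mc F_f$ has the form $f'/f^k$ with $f'\in A_{nk}$. Since $\|\psi\|<cn$, we have $f'f^l\in A^c$ for $l\gg0$. This identifies the coordinate ring.
\end{proof}

\section{Moduli of Decorated Principal Bundles}\label{sec:decorated}
\subsection{Stable Decorated Principal Bundles}
The stack of decorated principal bundles is $\mc M:=\mc M(\PP(V))$. For a parameter $\tau$ we set $\mc L_\tau:=\mc D_b\otimes H_\tau$. Let $\beta$ be a reduction of $P$ to $Q$ of degree $\nu$, and let $S$ be the support of $s$ in a frame belonging to $\beta$. Every rational $\la$ in the cone $C_Q:=\{\la\mid Q(\la)\supset Q\}$ gives a weighted reduction, which we call a \emph{coarsening} of $\beta$. Its weight is
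\begin{equation}\label{eq:w}
w_\tau(\la,\beta)=\max_{v\in K_\tau(S)}\pair{v-b(\nu)}\la\,.
\end{equation}
This is linear in $\tau$.

\begin{definition}
A decorated principal bundle is \emph{$\tau$-semistable} if $w_\tau\ge0$ for all weighted reductions. A weighted reduction with $w_\tau=0$ is then called \emph{critical}. A semistable object is \emph{$\tau$-stable} if, for every critical reduction, $\la$ is central and acts trivially on $\PP(V)$.
\end{definition}

\begin{remark}\label{rem:Beck}
Beck's $(\delta,\chi)$-semistability is the case where $b$ is the semisimple part of the trace form of $W$. For fixed $d$, the central part of that form and the change of sign only alter the character. His types are finite unions of topological types. Our definition of stability only differs in exempting the central subgroups which act trivially on $\PP(V)$; if such subgroups exist, no object would be stable without this exemption.

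Let $m_\alpha\ge1$ be the largest weight of $\alpha^\vee$ on $W$. Then $b(\alpha^\vee,\alpha^\vee)\ge2m_\alpha^2$, and the weights of $\alpha^\vee$ on $V$ are at most $am_\alpha$. Hence $h(\tau)\le a\delta$.
\end{remark}

Testing central $\la$ shows that a semistable object has $s\in Z^\tau$. For $s\in Z^\tau$, linear programming duality gives
\[
\bar w_\tau(\la,\beta):=\min_{\la_0\in X_*(R)_\QQ}w_\tau(\la+\la_0,\beta)=\max_{v\in\Pi_\tau(S)}\pair{v-b(\nu)}\la\,.
\]
So semistability means that $s\in Z^\tau$ and $\bar w_\tau\ge0$. We call a semistable object \emph{almost $\tau$-stable} if $\bar w_\tau>0$ for all non-central $\la$, that is, if all its critical reductions are central.

\subsection{S-Equivalence}
\begin{definition}
\emph{S-equivalence} is the equivalence relation on $\tau$-semistable objects generated by isomorphisms and by passing to limits along critical reductions. A \emph{projective moduli space} for $\tau$ is a projective scheme which corepresents the functor of families of $\tau$-semistable objects of type $d$, and whose closed points are the S-equivalence classes.
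\end{definition}

\begin{lemma}\label{lem:S}
Let $(P,s)$ be almost $\tau$-stable. Every object which is S-equivalent to it is isomorphic to some $(P,s')$ such that $s$ and $s'$ have the same image in $Z^\tau\git R$. Moreover, if $Z^{\tau'}=Z^\tau$, then the two objects have the same function $\bar w_{\tau'}$.
\end{lemma}
\begin{proof}
A central $\la_0$ is critical if and only if the limit $s_0$ of $s$ lies in $Z^\tau=Z^{\tau'}$. In that case the maximum of $\la_0$ on $K_{\tau'}(S)$ is zero. Since $\la_0$ vanishes on $\RR\Phi$, the supports of $s$ and $s_0$ in any frame satisfy $\Pi_{\tau'}(S)=\Pi_{\tau'}(S_0)$. So this step changes neither $\bar w_{\tau'}$, nor $\bar w_\tau$, nor the image in $Z^\tau\git R$.

A non-central critical reduction induces a non-central critical reduction of the limit. Such a step can therefore neither start nor end at an almost stable object.
\end{proof}

\subsection{Walls}
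\begin{definition}
Let $L$ be a Levi subgroup and $\nu$ the degree of an $L$-bundle of type $d$. Let $\la\in\mf a_L$ be rational and let $S\subset\Omega$ be a non-empty level set of $\la$. The associated \emph{wall} is
\[
\{\tau\mid b(\nu)\in K_\tau(S)\}\,.
\]
On it, the linear function $\tau\mapsto\pair{\delta\psi+\chi-b(\nu)}\la$, with $\psi\in S$, vanishes. A closed segment of parameters meets the wall \emph{transversally} if it meets the wall, possibly in an end point, and this function is not identically zero on the segment.
\end{definition}

The walls do not depend on the curve. Along a segment, the condition $b(\nu)\in K_\tau(S)$ bounds $\nu$. So a segment has only finitely many points of transversal intersection, and they are rational.

\begin{theorem}\label{thm:main}
Let $G$ be a connected reductive group, $\sigma$ a representation, $d\in\pi_1(G)$ and $\tau$ a parameter.
\begin{enumerate}
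\item If $h(\tau)<1$, the projective moduli space $M_\tau$ exists for every pointed curve. It is a good moduli space for the open substack of $\tau$-semistable objects, and it contains the coarse moduli space of $\tau$-stable objects as an open subscheme.
\item If $h(\tau)\ge1$, the following are equivalent.
\begin{enumerate}[label=\normalfont{(\alph*)}]
\item A projective moduli space for $\tau$ exists for every pointed curve.
\item It exists for one pointed curve of genus $g\ge8(h(\tau)+3)\dim G$.
\item There is a parameter $\tau'$ with $h(\tau')<1$ such that $[\tau',\tau]$ meets no wall transversally.
\end{enumerate}
In this case, $\tau$ and $\tau'$ define the same notions of semistability, stability and S-equivalence.
\end{enumerate}
\end{theorem}

The proof occupies the rest of this section.

\subsection{Comparison of Stability Notions}
We first compare two parameters. Along a segment $\tau_t=(1-t)\tau_0+t\tau_1$ we abbreviate $b_t$, $w_t$, $K_t$ and $\Pi_t$.

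\begin{lemma}\label{lem:nowall}
If $[\tau_0,\tau_1]$ meets no wall transversally, then $\tau_0$ and $\tau_1$ have the same semistable objects, and these have the same critical reductions.
\end{lemma}
\begin{proof}
Fix a reduction $\beta$ to $Q$. Suppose that $w_t(\cdot,\beta)\ge0$ on $C_Q$ and $w_t(\la,\beta)=0$. Let $L=L(\la)$, let $\nu$ be the degree of the induced reduction to $Q(\la)$, and let $S'\subset\Omega$ be the level set on which $\la$ takes the value $\max_S\la$. For small $\epsilon\in\mf a_L$ we have $\la+\epsilon\in C_Q$, and \eqref{eq:w} gives
\[
0\le w_t(\la+\epsilon,\beta)\le\max_{v\in K_t(S')}\pair{v-b_t(\nu)}\epsilon\,.
\]
By Lemma \ref{lem:convex}(i), $b_t(\nu)\in K_t(S')$. So $\tau_t$ lies on a wall, and by assumption $w(\la,\beta)$ vanishes on the whole segment.

This proves the assertion on critical reductions. Together with Lemma \ref{lem:convex}(ii), it also shows that $w_0\ge0$ on $C_Q$ if and only if $w_1\ge0$ on $C_Q$.
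\end{proof}

Next we compare with GIT. Suppose $h(\tau)<1$. Rescaling $\tau$ changes neither its height nor stability, so we may assume that the $k_i$ are integers. Form $\bar F$ with a number $c$ such that $h(\tau)<c<1$, and linearize $Y:=\bar F\times\PP(V)$ in $\mc O(1)\boxtimes H_\tau$.

\begin{proposition}\label{prop:GIT}
The set $Y^\sst$ lies in $F^\circ\times\PP(V)$, and the open substack $[Y^\sst/G]\subset\mc M$ consists exactly of the $\tau$-semistable objects.
\end{proposition}
\begin{proof}
We begin with an observation. Let $\xi\in\QQ\Phi$ be dominant with $\|\xi\|_b\le h(\tau)$. For rational $t\in[0,1]$, consider
\[
\Lambda_t:=\mc O(1)\boxtimes H_\tau^t\boxtimes H_\xi^{1-t}\qquad\text{on }\bar F\times\PP(V)\times G/Q_\xi\,.
\]
For divisible $n$, an invariant section of $\Lambda_t^n$ involves $A_{n,\psi}$ only if $V_\psi$ occurs among the sections of $H_\tau^{tn}\boxtimes H_\xi^{(1-t)n}$. Then $\psi/n=tv+(1-t)v'$ with $v\in K_\tau(\Omega)$ and $v'\in\conv(\mc W\xi)$. Since $\psi$ and $v'$ lie in $\RR\Phi$, so does $tv$. Therefore $\|\psi\|_b\le h(\tau)n<cn$, and so
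\begin{equation}\label{eq:interior}
\text{every $\Lambda_t$-semistable point lies over }F^\circ.
\end{equation}
For $t=1$ this is the first assertion. Invariant sections on $Y$ define global sections on $\mc M$. So the points of $Y^\sst$ are $\tau$-semistable by \ref{F:section}.

Conversely, let $(P,s)$ be $\tau$-semistable. Let $\beta$ be the Harder--Narasimhan reduction of $P$, with dominant degree $\nu$, and put $\xi:=b(\nu)$. We claim that $\xi\in K_\tau(\Omega)$. Otherwise there is a rational $\la$ with $\pair\xi\la>\max_{K_\tau(\Omega)}\la$. This inequality persists if we replace $\la$ by its dominant conjugate and then average over $\mc W_{L(\nu)}$. The result lies in $C_{Q(\nu)}$ and has $w_\tau(\la,\beta)<0$, a contradiction. In particular, $\|\xi\|_b\le h(\tau)$.

Choose a frame $e$ belonging to $\beta$ and put $p:=(P,e)$. By Proposition \ref{prop:parabolic}, an element of some $B_{n,n\xi}$ is non-zero at $p$. Hence $p\in F^\circ$, and $y:=(p,s,Q_\xi)$ is $\Lambda_0$-semistable. Let $f_t$ be the Hilbert--Mumford function of $y$ for $\Lambda_t$. It is affine in $t$. It detects semistability also for $t=0$ and $t=1$, where $\Lambda_t$ is pulled back from an ample bundle on two of the factors.

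Suppose that $(p,s)\notin Y^\sst$. Conjugating one-parameter subgroups into $T$, we see that $(f_0,f_1)$ is described by finitely many pairs of piecewise linear functions on $X_*(T)_\RR$. Lemma \ref{lem:convex}(ii) gives $t<1$ and a one-parameter subgroup $\la$ with $f_t\ge0$ and $f_t(\la)=0>f_1(\la)$. The limit of $y$ under $\la$ is then $\Lambda_t$-semistable. By \eqref{eq:interior}, the limit of $p$ lies in $F^\circ$. By Proposition \ref{prop:framed}, $\la$ therefore defines a morphism $[\mathbb A^1/\CC^*]\to\mc M$. This is a weighted reduction of $P$ with $w_\tau=f_1(\la)<0$, a contradiction.
\end{proof}

\subsection{General Bundles in Large Genus}
For a reduction $\beta$ of $P$, let $\mf q_\beta\subset\mf g_P$ be the corresponding subbundle of the adjoint bundle, and put $N_\beta:=\mf g_P/\mf q_\beta$. We call $\beta$ \emph{maximal} if it is a reduction to a maximal proper parabolic subgroup.

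\begin{lemma}\label{lem:drop}
Let $s\in Z^\tau$ and let $\beta$ be a reduction of $P$ to $Q$, where $Q=G$ is allowed. Suppose that every maximal reduction $\beta'$ with $\deg N_{\beta'}\le h(\tau)\dim G$ satisfies $\mf q_\beta\subset\mf q_{\beta'}$. Then $\tau$-semistability and almost $\tau$-stability of $(P,s)$ can be tested on the coarsenings of $\beta$.
\end{lemma}
\begin{proof}
Let $(\la,\beta')$ be a weighted reduction of degree $\nu$ with dominant $\la$. Write $\la=\la_0+\sum a_j\omega_j$, where $\la_0$ is central, the $\omega_j$ are fundamental coweights and $a_j>0$. Let $\beta_j$ be the induced reduction to $Q(\omega_j)$, and let $\rho_j$ be the sum of the roots which are positive on $\omega_j$. Then $\deg N_{\beta_j}=-\pair{\rho_j}\nu$, and $b(\omega_j)=c_j\rho_j$ for some $c_j>0$.

Every $v\in\Pi_\tau(\Omega)$ has the form $b(\nu')$ with $|\pair\alpha{\nu'}|\le h(\tau)$ for all roots. Hence
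\[
\pair{v-b(\nu)}{\omega_j}\ge c_j\bigl(\deg N_{\beta_j}-h(\tau)\dim G\bigr)\,.
\]
If the right-hand side is positive, omitting the term $a_j\omega_j$ strictly decreases $\bar w_\tau$. After all such terms are omitted, a coarsening of $\beta$ remains.
\end{proof}

\begin{lemma}\label{lem:general}
Let $m\ge1$ and $g\ge8m\dim G$. Consider a component of the stack of $Q$-bundles whose degree satisfies $\pair\alpha\nu\le m$ for all roots. For $(P,\beta)$ in a dense open substack of it, every maximal reduction $\beta'$ with $\deg N_{\beta'}\le m\dim G$ satisfies $\mf q_\beta\subset\mf q_{\beta'}$.
\end{lemma}
\begin{proof}
We may assume $\Phi\neq\varnothing$. Put $C:=m\dim G$. We restrict to the dense open substack where the Levi bundle is semistable; it is smooth and of finite type. There $\mf g_P$ and $\mf q_\beta$ are iterated extensions of semistable bundles with slopes in $[-m,m]$. So subsheaves of $\mf g_P$ have degree at most $C$, and $\deg\mf q_\beta\ge-C$.

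The reductions $\beta'$ in question satisfy $|\deg N_{\beta'}|\le C$. They are therefore parametrized by a representable morphism of finite type. Stratify its source by smooth substacks and apply generic smoothness. It follows that, for general $(P,\beta)$, every such $\beta'$ extends along every first order deformation of $(P,\beta)$. With $N:=N_{\beta'}$, this means that $H^1(\mf q_\beta)\to H^1(N)$ is zero.

Let $I\subset N$ be the image of $\mf q_\beta$. The map $H^1(\mf q_\beta)\to H^1(I)$ is surjective, so $H^1(I)\to H^1(N)$ is zero. Thus $h^1(I)\le h^0(N/I)$. Now $\deg I\ge-2C$, and subsheaves of $N$ have degree at most $2C$. So subsheaves of $N/I$ have degree at most $4C$. A globally generated sheaf $E$ on $X$ satisfies $h^0(E)\le\deg E+\rk E$. If $I\ne0$, Riemann--Roch therefore gives
\[
g-1-2C\le h^1(I)\le h^0(N/I)\le4C+\dim G\,.
\]
This contradicts $g\ge8C$.
\end{proof}

\subsection{The Polarization of a Projective Moduli Space}
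\begin{proposition}\label{prop:polarization}
Suppose that $h(\tau)\ge1$ and $g\ge8(h(\tau)+3)\dim G$, and that a projective moduli space $M$ for $\tau$ exists. Then there is a parameter $\tau_0$ with $h(\tau_0)<1$ such that the following hold at the rational points of the segment from $\tau_0$ to $\tau_1:=\tau$.
\begin{enumerate}
\item Every $\tau$-semistable object is $\tau_t$-semistable.
\item We have $Z^{\tau_t}=Z^\tau$. The height $h(\tau_t)$ is continuous in $t$ and at most $h(\tau)$.
\item If $h(\tau_t)<1$, every S-equivalence class for $\tau_t$ contains a $\tau$-semistable object.
\end{enumerate}
\end{proposition}
\begin{proof}
Apply Lemma \ref{lem:general} with $Q=G$. It gives a dense open substack of bundles $P$ all of whose maximal reductions satisfy
\begin{equation}\label{eq:verystable}
\deg N_{\beta'}>(h(\tau)+3)\dim G\,.
\end{equation}
These bundles are stable. By Lemma \ref{lem:drop}, $(P,s)$ is almost $\tau$-stable for all $s\in Z^\tau$. The set $Z^\tau$ is non-empty because $h(\tau)>0$. We thus obtain a dense open substack $\mc U\subset\mc M$ of semistable objects and a morphism $\mc U\to M$. We fix one bundle $P$ satisfying \eqref{eq:verystable}, together with a frame.

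\emph{Step 1: the line bundle.} We do not assume that $\tau$-semistability is an open condition. Nevertheless, the rational map $\mc M\dashrightarrow M$ is regular at every $\tau$-semistable point $y$. To see this, work in a smooth chart and take the closure of the graph. Every point of this closure over $y$ is a limit along a smooth pointed curve whose other points map to $\mc U$. This curve carries a semistable family, so the limit is the class of $y$. Zariski's main theorem now gives the regularity.

Embed $M$ in a projective space. Since $\mc M$ is smooth, the rational map is given by sections $f_j$ of a line bundle, and these have no common zero at a $\tau$-semistable point. Each hypersurface contained in $\PP(V)\setminus Z^\tau$ is $G$-invariant and defines a divisor on $\mc M$. We multiply the $f_j$ by the equations of these divisors. By \ref{F:pic}, after passing to powers, the $f_j$ are sections of $\mc L_{\tau_0}$ twisted by a pullback from $J$. Here $\tau_0=(b_0,\delta_0,\chi_0)$, and the positivity of $b_0$ and $\delta_0$ is still to be shown.

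\emph{Step 2: the fiber over $P$.} On this fiber the $f_j$ are $R$-invariant sections of $H_{\tau_0}$. The group $\Aut(P)/R$ is finite. By Lemma \ref{lem:S}, the morphism $Z^\tau\git R\to M$ of projective schemes has finite fibers. So $Z^\tau\to M$ is affine, and each set $Z^\tau\cap\{f_j\ne0\}$ is affine. Its complement in $\{f_j\ne0\}$ is therefore of pure codimension one. By Step 1 this complement contains no hypersurface, so it is empty.

Thus $Z^\tau$ is the union of the affine sets $\{f_j\ne0\}$. We have $\dim\PP(V)>0$ because $h(\tau)>0$, and it follows that $\delta_0>0$. Multiply powers of the $f_j$ by $R$-invariant sections of powers of $H_\tau$. This shows that $Z^\tau$ is a saturated open subset of $Z^{\tau_t}$ for every $t$. Its quotient is projective and $Z^{\tau_t}\git R$ is irreducible. Hence $Z^{\tau_t}=Z^\tau$.

\emph{Step 3: Hecke curves.} Let $\alpha$ be a root, $\phi_\alpha:\SL(2)\to G$ the corresponding homomorphism and $z$ a local coordinate at $x_0$. Modify a formal trivialization of $P$ by the loops
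\[
\phi_\alpha\begin{pmatrix}a_{11}&a_{12}z\\ a_{21}z^{-1}&a_{22}\end{pmatrix},\qquad (a_{kl})\in\SL(2)\,.
\]
For $a_{21}=0$ the loop is regular, with value $\alpha^\vee(a_{11})$ at $z=0$. We obtain a family $(P_y)_{y\in\PP^1}$ whose restriction to $\PP^1\times\{x_0\}$ is induced from $\mc O(-1)$ by $\alpha^\vee$.

The two torus fixed points of $\PP^1$ give $P$ and its modification by $\alpha^\vee(z)$. The weights of $\mc D_i$ at these points differ by $\ka_i(\alpha^\vee,\alpha^\vee)$, by the computation in Proposition \ref{prop:parabolic}. Those of the tangent bundle of $\PP^1$, in the same order, differ by $4$. So $\mc D_i$ has degree $\ka_i(\alpha^\vee,\alpha^\vee)/2$ on this family.

The loops act on $\mf g$ with poles of order at most three. By \eqref{eq:verystable}, all maximal reductions of $P_y$ satisfy $\deg N_{\beta'}>h(\tau)\dim G$. So $P_y$ is stable, and it is almost $\tau$-stable with every decoration in $Z^\tau$.

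Let $v$ be a vertex of $\Pi_0(\Omega)$, and let $s$ be a point with support $S_v$ as in Remark \ref{rem:vertex}. Then $s\in Z^{\tau_0}=Z^\tau$. There are $n>0$ and $\la_0\in X_*(R)$ such that $\la:=n\alpha^\vee+\la_0$ fixes $s$. Pull the family back by a map $\PP^1\to\PP^1$ of degree $n$, and twist it by the $R$-bundle induced from $\mc O(-1)$ by $\la_0$. Its restriction to $x_0$ is now induced by $\la$, so $s$ defines a decoration. On the resulting $\tau$-semistable family,
\[
\deg\mc L_{\tau_0}=n\left(\tfrac12b_0(\alpha^\vee,\alpha^\vee)-\pair v{\alpha^\vee}\right).
\]

The induced map $\PP^1\to M$ is not constant. Otherwise the stable bundles $P_y$ would all be isomorphic by Lemma \ref{lem:S}, and every $\mc D_i$ would have degree zero by \ref{F:moduli}. The curve avoids the divisors added in Step 1, and its map to $J$ is constant. So the degree above is positive. Using both $\alpha$ and $-\alpha$, we see that $b_0$ is a level. Using all $\alpha$ and all $v$, we get $h(\tau_0)<1$.

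\emph{Step 4: conclusion.} For $t=0$, assertion (i) follows from Step 1 and \ref{F:section}. The general case follows by linearity.

For (ii), let $v$ be a vertex of $\Pi_t(\Omega)$, so that $\Pi_t(S_v)=\{v\}$. By Step 2 there are points $v_0\in\Pi_0(S_v)$ and $v_1\in\Pi_1(S_v)$, and then necessarily $v=(1-t)v_0+tv_1$. Hence
\[
\Pi_t(\Omega)=(1-t)\Pi_0(\Omega)+t\Pi_1(\Omega)\,,
\]
the inclusion $\supset$ being clear. So $h(\tau_t)$ is a maximum of finitely many quotients of affine functions of $t$ with positive denominators. Each quotient is continuous and monotone, which gives (ii).

Finally, suppose $h(\tau_t)<1$. By (i) there is a morphism $M\to M_{\tau_t}$, where the target is given by Theorem \ref{thm:main}(i). The proof of that statement, given below, uses only Proposition \ref{prop:GIT}. The morphism is proper, and it is dominant because $\mc U$ is dense in $\mc M$. So it is surjective, which is (iii).
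\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\begin{proof}[Proof of part \textup{(i)}]
By Proposition \ref{prop:GIT}, the $\tau$-semistable objects form the open substack $[Y^\sst/G]$. The projective scheme $M_\tau:=Y^\sst\git G$ is its good moduli space, and so it corepresents the moduli functor.

By \ref{F:section}, limits along critical reductions stay in $[Y^\sst/G]$. Thus critical reductions correspond to one-parameter subgroups of Hilbert--Mumford weight zero, with the same limits. It follows that the S-equivalence classes are the fibers of the quotient map.

Let $R_0$ be the identity component of the kernel of the action of $R$ on $\PP(V)$. The same correspondence identifies the $\tau$-stable objects with the GIT-stable points for $G/R_0$. These have a geometric quotient, which is open in $M_\tau$.
\end{proof}

\begin{proof}[Proof of part \textup{(ii)}]
Lemma \ref{lem:nowall} and part (i) show that (c) implies (a) and the last assertion. Clearly (a) implies (b).

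Assume (b), and take $\tau_0$ from Proposition \ref{prop:polarization}. After moving $\tau_0$ slightly towards $\tau$, we may assume that it is not a point of transversal intersection with a wall. We claim that (c) holds with $\tau'=\tau_0$. Suppose not. Let $t_*\in(0,1]$ be the first time of transversal intersection, and let $(L,\nu,\la,S)$ be the corresponding datum.

Shrink $S$ so that $b_{t_*}(\nu)$ lies in the relative interior of $K_{t_*}(S)$. Define functions $w_t$ and $\bar w_t$ on $\mf a_L$ by \eqref{eq:w} and its analogue for $\Pi_t(S)$. This polytope is non-empty for all $t$, by Proposition \ref{prop:polarization}(ii). Let $\mf a'\subset\mf a_L$ be the subspace of elements which are constant on $S$. Then $w_{t_*}\ge0$, with zero set $\mf a'$. On $\mf a'$ the functions $w_t=\bar w_t$ are linear and vanish on central elements. For $t\ne t_*$ they are non-zero, since $\la\in\mf a'$.

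The root hyperplanes divide $\mf a'$, taken modulo its central elements, into a complete fan of pointed cones. So there is a rational $\la_1\in\mf a'$ which generates a ray of this fan and satisfies
\[
w_0(\la_1)<0\ \text{ if }t_*=1\,,\qquad\qquad w_1(\la_1)<0<w_0(\la_1)\ \text{ if }t_*<1\,.
\]
Put $Q:=Q(\la_1)\supset L$. On the pointed cone $C_Q/X_*(R)_\RR$, the function $\bar w_{t_*}$ is non-negative and vanishes only on the ray of $\la_1$.

Consider the component of the stack of $Q$-bundles containing an $L$-bundle of type $d$ and degree $\nu$. Its degree is an average of $\mc W$-conjugates of $\nu$, and
\[
\max_\alpha\pair\alpha\nu=\|b_{t_*}(\nu)\|_{b_{t_*}}\le h(\tau_{t_*})\le h(\tau)\,.
\]
Choose a general member $(P,\beta)$ as in Lemma \ref{lem:general}, with $m=h(\tau)$. Choose a decoration $s$ with support $S$ in a frame belonging to $\beta$. By Lemma \ref{lem:drop}, for every $t$ the $\tau_t$-semistability and almost $\tau_t$-stability of $(P,s)$ are decided by $\bar w_t$ on $C_Q$.

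If $t_*=1$, then $(P,s)$ is $\tau$-semistable but not $\tau_0$-semistable. This contradicts Proposition \ref{prop:polarization}(i).

Let $t_*<1$ and put $t=(1-\epsilon)t_*$. Then $\bar w_t\ge(1-\epsilon)\bar w_{t_*}+\epsilon\bar w_0$, and $\bar w_0$ is positive near the ray of $\la_1$. By compactness, for small rational $\epsilon>0$ the function $\bar w_t$ is positive on all non-central elements of $C_Q$. So $(P,s)$ is almost $\tau_t$-stable. By Lemma \ref{lem:nowall} it is almost $\tau_0$-stable. But $\bar w_1(\la_1)<0$. By Lemma \ref{lem:S}, its S-equivalence class for $\tau_0$ contains no $\tau$-semistable object. This contradicts Proposition \ref{prop:polarization}(iii).
\end{proof}

\section{Examples}\label{sec:examples}
\subsection{Groups for Which the Height Decides}
\begin{lemma}\label{lem:obstruction}
Let $\nu$ be the degree of an $L$-bundle of type $d$, and suppose that $\pair\alpha\nu\ge1$ for some root $\alpha$. If $b(\nu)\in K_\tau(\Omega)$, then $h(\tau)\ge1$ and condition \textup{(c)} fails.
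\end{lemma}
\begin{proof}
The first claim is clear. For the same reason, a parameter $\tau'$ with $h(\tau')<1$ has $b'(\nu)\notin K_{\tau'}(\Omega)$. Consider the function \eqref{eq:w} on $\mf a_L$ with $S=\Omega$. It is non-negative for $\tau$, and by Lemma \ref{lem:convex}(i) it takes a negative value for $\tau'$. By Lemma \ref{lem:convex}, there is a point $\tau_t$ of the segment at which $b_t(\nu)$ lies on the face of $K_t(\Omega)$ maximizing some $\la\in\mf a_L$ with $w_{\tau'}(\la)<0$. This is a transversal intersection with a wall.
\end{proof}

\begin{corollary}\label{cor:sharp}
Suppose that every simple factor of $G$ is of type $B_n$ with $n\ge3$, of type $D_n$ with $n\ge4$, or exceptional. For every $\sigma$ and every $d$, the projective moduli space exists on all curves if and only if $h(\tau)<1$.
\end{corollary}
\begin{proof}
Suppose $h(\tau)\ge1$. Then there is $v=b(\nu')\in\Pi_\tau(\Omega)$ with $\pair\theta{\nu'}\ge1$, where $\theta$ is the highest root of some factor. In the listed types, $\theta$ is the fundamental weight of a simple root $\alpha$. Let $L$ be the maximal Levi subgroup omitting $\alpha$.

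Since $\pair\theta{\alpha^\vee}=1$, some cocharacter representing $d$ pairs to $1$ with $\theta$. Its $\mc W_L$-average $\nu$ is a degree with $\pair\theta\nu=1$. The $\mc W_L$-invariants in $\RR\Phi$ form a line. On this line, $b(\nu)$ lies between the $\mc W$-average of $v$, which is $0$, and the $\mc W_L$-average of $v$. So $b(\nu)\in\Pi_\tau(\Omega)$, and Lemma \ref{lem:obstruction} applies.
\end{proof}

\subsection{Simple Groups}
Let $G$ be almost simple with highest root $\theta$, let $\sigma$ be non-trivial, and fix $b$. Then $\chi=0$ and $h(\tau)=\delta/\delta_0$, where
\[
\delta_0=\frac{b(\theta^\vee,\theta^\vee)}{2\max_{\psi\in\Omega}\pair\psi{\theta^\vee}}\,.
\]
Call $\delta$ a \emph{critical value} if $b(\nu)\in\delta\conv(S)$ for some wall datum $(L,\nu,\la,S)$ with $\la_{|S}\ne0$. Let $\delta_1$ be the smallest critical value which is at least $\delta_0$. It exists because Lemma \ref{lem:obstruction} applies for large $\delta$. Every parameter is proportional to one with the given $b$, so Theorem \ref{thm:main} takes the following form.

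\begin{corollary}
The projective moduli space exists on all curves if and only if $\delta<\delta_1$. Outside the types $A$ and $C$ we have $\delta_1=\delta_0$.
\end{corollary}

For an adjoint group with $V=W=\mf g$, the level is the Killing form and $\delta_0$ is the dual Coxeter number. For $E_8$ the exact range is therefore $\delta<30$.

For $G=\SL(n)$ and $V=W=\CC^n$ we have $\delta_0=1$. A level set with $\la_{|S}\ne0$ is a proper subset $S\subset\{1,\ldots,n\}$ which is a union of blocks of $L$. At a critical value, $\delta(1-|S|/n)=\sum_{i\in S}\nu_i$ is a positive integer. Hence $\delta\ge n/(n-1)$. Equality occurs for $S=\{1\}$ and $\nu=(1,-\frac1{n-1},\ldots,-\frac1{n-1})$. So $\delta_1=n/(n-1)>\delta_0$. In particular, condition (c) cannot be replaced by $h(\tau)<1$ for all groups.

\subsection{Parabolic and Level Structures}
Let $Z\subset\PP(V)$ be a closed invariant subscheme. Then $\mc M(Z)$ is closed in $\mc M$. For $h(\tau)<1$, its semistable locus therefore has a projective good moduli space, which is a closed subscheme of $M_\tau$. For a flag variety this returns the known alcove condition.

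Now let $G$ be semisimple, and let $Z$ be the wonderful compactification of its adjoint group, embedded by means of a regular dominant weight $\psi$ of $G$ as in \cite{Beck}. Then $V$ is a sum of copies of $V_\psi$ or of its dual, so $h(\tau)=\delta\|\psi\|_b$.

\begin{corollary}
For $\delta\|\psi\|_b<1$, the $\delta$-semistable principal bundles with a level structure have a projective moduli space.
\end{corollary}

Take $G=\SL(n)$ with the trace form, and write $\psi=\sum\theta_i\varpi_i$ in terms of the fundamental weights. The condition reads $\delta\sum\theta_i<1$. If all $\theta_i$ are equal to $1$, this is $\delta<1/(n-1)$, whereas $a\delta<1$ requires $\delta<2/(n(n-1))$.

\end{document}
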